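\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Degenerations of Grassmannians via cyclic matrix equations}
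\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Zhang on linked Grassmannians of locally weakly independent lattice configurations. Once its quotient bundles are framed, such a linked Grassmannian is open in the product of an affine space with schemes of cyclic matrix equations, one for each maximal simplex. We treat these equations directly, by linear algebra and one explicit Frobenius splitting. In particular, the flatness and Cohen--Macaulayness of the standard local models are proved rather than assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{linked Grassmannian} $LG_r(\Gamma)$, a model of the Grassmannian over a discrete valuation ring that is attached to a convex configuration $\Gamma$ of lattice classes. Its special fiber $LG_r(\Gamma)_0$ is a quiver Grassmannian. It can be stratified by isomorphism type, by the ranks of the maps involved, or by affine Schubert cells (Definitions~\ref{defn:strata} and~\ref{defn:bruhat}). Extending \cite{HZ1}, He and Zhang introduced \emph{locally weakly independent} configurations (Definition~\ref{defn:lwi}) and proved the following \cite[Theorem 1.1]{HZ2}.

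\begin{thm}\label{thm:main}
For a locally weakly independent configuration $\Gamma$, the following hold.
\begin{enumerate}
\item \textup{(Theorem~\ref{thm:decomposition})} Each point of $LG_r(\Gamma)_0$ is a direct sum of indecomposable representations of dimension at most $(1,\dots,1)$.
\item \textup{(Theorem~\ref{thm:stratification})} The quiver, rank-vector and Bruhat stratifications of $LG_r(\Gamma)_0$ coincide. So do the topological, rank-vector and generalized Bruhat orders.
\item \textup{(Proposition~\ref{prop:components}, Theorem~\ref{thm:global})} The scheme $LG_r(\Gamma)$ is integral, Cohen--Macaulay and flat over the base, and its fibers are reduced. The irreducible components of $LG_r(\Gamma)_0$ correspond bijectively to the isomorphism classes of projective representations occurring in it.
\end{enumerate}
\end{thm}

When $\Gamma$ is a simplex, $LG_r(\Gamma)$ is a standard local model of Shimura varieties, and part (3) has a longer history. G\"ortz \cite{Gor} proved flatness and reducedness using Frobenius splittings of affine Schubert varieties. Xuhua He \cite{He} proved Cohen--Macaulayness using the wonderful compactification. Later proofs, valid for much more general groups, again go through affine Schubert varieties \cite{HR,FHLR,HSY}. The proof of Theorem~\ref{thm:main} in \cite[\S4]{HZ2} takes He's theorem as the base of an induction on the number of maximal simplices. It obtains the decomposition by another induction on $\Gamma$, and it obtains the closure order and the components by two explicit deformation procedures, following the ranks across the whole quiver.

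\medskip
Our proof rests on a product structure. Let $s$ be the rank of the quotient bundles, and let $Z_n$ be the scheme of $n$-tuples of $s\times s$ matrices satisfying
\begin{equation}\label{eq:Z}
X_1X_2\cdots X_n=X_2\cdots X_nX_1=\dots=X_nX_1\cdots X_{n-1}=\pi\cdot I,
\end{equation}
where $\pi$ is a uniformizer. Framing the quotient bundles turns $LG_r(\Gamma)$ into an open subscheme of $\mathbb A^{ds}\times\prod_\Delta Z_{|\Delta|}$, where $d$ is the rank of the lattices and $\Delta$ runs over the maximal simplices (Proposition~\ref{prop:product}). Thus the simplices do not interact, and there is nothing to glue or to deform across the quiver. For a single factor $Z_n$, orbit closures are found by linear algebra, and the singularities are controlled by the single polynomial \eqref{eq:g}. Part (1) follows by writing down a basis.

No result of \cite{HZ1,HZ2} and no theorem on local models is used. Apart from textbook algebra and algebraic geometry, we quote only the Bruhat decomposition and its closure order, which are needed to interpret the word ``Bruhat'' in part (2). A reader willing to quote the simplex case from \cite{Gor,He} may skip the proof of Theorem~\ref{thm:Z}; what remains is essentially linear algebra.

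\medskip
Several ingredients come from earlier work. Passing from local models to matrix equations is a standard device \cite{Gor,Fal,PR}, and the special fiber of \eqref{eq:Z} is singled out in \cite{Gor}. The description of the quiver by cycles and the list of indecomposable summands are those of \cite{HZ2}; for related decompositions over monomial algebras, see \cite{CSZ,LZ}. Lemma~\ref{lem:cells} is known \cite{Lus,GY,HZ2}. Proposition~\ref{prop:closure} is due to Kempken \cite{Kem}, and we prove it with a graded version of the flags familiar from nilpotent conjugacy classes (cf.\ \cite{KP}).

The polynomial \eqref{eq:g} is a cyclic analogue of the one used by Mehta and van der Kallen \cite{MvdK} for the nilpotent cone. We handle it with the methods of \cite{Fed,LMP,Knu} and a variant of Zelevinsky's block matrix \cite{Zel,LM}. The passage from a split special fiber to Cohen--Macaulayness follows \cite{HR,FHLR} and the argument of Schwede and Singh in \cite[Appendix A]{HMS}. To our knowledge, the product description of $LG_r(\Gamma)$ and this direct splitting of the special fiber of \eqref{eq:Z} are new.

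\subsection*{Roadmap}
Section~\ref{sec:background} contains the definitions and identifies Schubert cells with rank loci. Section~\ref{sec:matrix} studies the orbits and singularities of $Z_n$. In Section~\ref{sec:lwi} we prove the decomposition and the product description, and deduce Theorem~\ref{thm:main}.

\subsection*{Notation and Conventions}

\begin{nt}
We fix a discrete valuation ring $R$ with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$ of any characteristic. We fix integers $0<r<d$ and put $s=d-r$. The special fiber of an $R$-scheme $Y$ is $Y_0$. Strata and orbits are sets of $\kappa$-points, with the Zariski topology. Integer vectors are compared entry by entry.
\end{nt}

\begin{conv}
Configurations are finite. We assume $|\Gamma|\geq2$, since otherwise $LG_r(\Gamma)$ is a Grassmannian over $R$ and the theorem is trivial. The representations we call indecomposable are called irreducible in \cite{HZ2}.
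\end{conv}

\section{Backgrounds}\label{sec:background}

\subsection{Lattice configurations and their quivers}\label{subsec:quiver}

Let $\Gamma$ be a set of homothety classes of lattices in $K^d$, and let $\cL$ be the set of all lattices whose class lies in $\Gamma$. We always assume that $\Gamma$ is \emph{convex}, that is, $\cL$ is closed under pairwise intersection. Choose a representative $L_v$ of each $v\in\Gamma$. Let $n_{u,v}$ be the least integer with $\pi^{n_{u,v}}L_u\subset L_v$, let $F_{u,v}\colon L_u\to L_v$ be multiplication by $\pi^{n_{u,v}}$, and let $f_{u,v}\neq0$ be its reduction modulo $\pi$.

\begin{defn}
The \emph{linked Grassmannian} $LG_r(\Gamma)$ is the projective $R$-scheme parametrizing families of rank-$r$ sub-bundles $E_v\subset L_v\otimes\mathcal O$ such that $F_{u,v}(E_u)\subset E_v$ for all $u,v$. Its generic fiber is the Grassmannian of $r$-planes in $K^d$.
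\end{defn}

We say that $f_{u,v}$ \emph{factors through} $w$ if $f_{u,v}=f_{w,v}f_{u,w}$. The quiver $Q(\Gamma)$ has vertex set $\Gamma$, and has an arrow $u\to v$ when $u\ne v$ and $f_{u,v}$ factors through no third vertex. The last condition says that no member of $\cL$ lies strictly between $\pi^{n_{u,v}}L_u$ and $L_v$.

If $\La\subsetneq\La'$ are consecutive in $\cL$, then
\begin{equation}\label{eq:cover}
\pi\La'\subsetneq\La .
\end{equation}
Indeed, $\La'\cap\pi^{-1}\La\in\cL$ is strictly larger than $\La$, so it equals $\La'$. If $\pi\La'=\La$, then $\pi\La'$ would be the only maximal member of $\cL$ strictly inside $\La'$, forcing $|\Gamma|=1$.

Hence the paths of $Q(\Gamma)$ are the saturated chains $\La_0\subsetneq\dots\subsetneq\La_m$ in $\cL$, up to homothety. The composite of the maps $F$ along a path from $u$ to $v$ is $\pi^kF_{u,v}$ for some $k\geq0$. We call the path \emph{minimal} if $k=0$, that is, if $\La_0\not\subset\pi\La_m$. There is a minimal path from any vertex to any other, and subpaths of minimal paths are minimal.

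Let $M_\Gamma$ be the representation of $Q(\Gamma)$ with spaces $L_v/\pi L_v$ and maps $f_{u,v}$. The $\kappa$-points of $LG_r(\Gamma)_0$ are its sub-representations $U=(U_v)_v$ of dimension $(r,\dots,r)$.

A subset $\Delta\subset\Gamma$ is a \emph{simplex} if its lattices form a chain $(\La_i)_{i\in\ZZ}$, where $\La_i\subsetneq\La_{i+1}$ and $\La_{i+|\Delta|}=\pi^{-1}\La_i$. A simplex is convex, and its quiver is an oriented cycle. For $u\ne v$ in a simplex,
\begin{equation}\label{eq:exact}
\ker f_{u,v}=\im f_{v,u},
\end{equation}
since both sides equal $L_v/\pi L_u$ when we scale so that $\pi L_u\subset L_v\subset L_u$.

\subsection{Nilpotent representations of a cycle}\label{subsec:strings}

A representation of the oriented $n$-cycle is a graded space $V=\bigoplus_{i\in\ZZ/n}V_i$ with an operator $X$ of degree one. If $X$ is nilpotent, the graded Jordan normal form gives a basis made of \emph{strings} $\ep,X\ep,\dots,X^{m-1}\ep$, with $\ep$ homogeneous and $X^m\ep=0$. We call $\ep$ the \emph{head} and $m$ the \emph{length}. Put
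\[
\rho(X)=(\rho_{i,k}(X))_{i,k},\qquad \rho_{i,k}(X)=\dim X^kV_i .
\]
There are $\rho_{i,k}-\rho_{i-1,k+1}$ strings of length greater than $k$ with head in $V_i$. So $\rho(X)$ determines the orbit of $X$ under $\prod_i\GL(V_i)$.

When $X^n=0$, a string is \emph{full} if it has length $n$ and \emph{short} otherwise. We call the representation \emph{free} if all strings are full, that is, if $V$ is a free $\kappa[X]/(X^n)$-module.

\subsection{Three stratifications}

\begin{defn}\label{defn:strata}
The \emph{quiver stratum} $\cS_U\subset LG_r(\Gamma)_0$ consists of the points isomorphic to $U$. The \emph{topological order} is the relation $\cS_U\subset\overline{\cS_{U'}}$. The \emph{rank vector} $\Phi(U)$ has entries $\Phi_{u,v}(U)=\dim f_{u,v}(U_u)$ for $u,v\in\Gamma$. The \emph{rank-vector strata} are the non-empty fibers of $\Phi$, and the \emph{rank-vector order} is the relation $\Phi(U)\leq\Phi(U')$.
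\end{defn}

Suppose that $\Gamma$ lies in an \emph{apartment}: there is a basis $e_1,\dots,e_d$ of $K^d$ such that each $L_v$ is spanned by multiples of the $e_j$. The special fiber then depends only on the exponents of $\pi$ that occur, so to describe it we may take $R=\kappa[\![\pi]\!]$.

For a simplex $\Delta\subset\Gamma$ with chain $(\La_i)$, taking preimages under $\La_i\to\La_i/\pi\La_i$ identifies $LG_r(\Delta)_0$ with a closed set of lattice chains in a partial affine flag variety. This set is stable under the stabilizer $G_\Delta\subset\SL_d(K)$ of the lattices $\La_i$. The $G_\Delta$-orbits are the \emph{Schubert cells}. By the Bruhat decomposition, each cell contains a chain lying in the apartment, and the cells are indexed by double cosets in the affine Weyl group. One cell lies in the closure of another exactly when the double cosets are so related in the Bruhat order \cite[Proposition 2.8]{Ric}.

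\begin{defn}[{\cite[\S3]{HZ2}}]\label{defn:bruhat}
The \emph{Bruhat strata} are the non-empty subsets of $LG_r(\Gamma)_0$ obtained by prescribing the cell of $U|_\Delta$ for every maximal simplex $\Delta$ of $\Gamma$. The \emph{generalized Bruhat order} is the product of the Bruhat orders over these $\Delta$.
\end{defn}

\begin{lem}\label{lem:cells}
Two points of $LG_r(\Delta)_0$ lie in the same cell if and only if they have the same rank vector.
\end{lem}

\begin{proof}
The group $G_\Delta$ acts by automorphisms of $M_\Delta$, so it preserves ranks. For the converse, we may assume that both points lie in the apartment. Rescale $e_j$ so that $e_j\in\La_{h_j}\setminus\La_{h_j-1}$ with $0\leq h_j<|\Delta|$. Then $M_\Delta$ is the sum of $d$ full strings with heads $e_j$. A point in the apartment is spanned by a final segment of each string, say of length $m_j\geq0$. Its ranks determine the multiset of pairs $(h_j,m_j)$ with $m_j>0$, and hence the multiset of all pairs $(h_j,m_j)$. So the two points differ by a permutation of the $e_j$ that preserves the $h_j$. The permutation matrix, with one column negated if necessary, lies in $G_\Delta$.
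\end{proof}

\section{Cyclic matrix equations}\label{sec:matrix}

Fix $n\geq2$. We regard the $R$-scheme $Z_n$ defined by \eqref{eq:Z} as the scheme of degree-one operators $X$ on $\bigoplus_{i\in\ZZ/n}R^s$ with $X^n=\pi$.

\subsection{Orbits}

\begin{prop}\label{prop:closure}
Let $X,X'$ be nilpotent operators of degree one on a graded $\kappa$-vector space $V$. If $\rho(X)\leq\rho(X')$, then $X$ lies in the closure of the orbit of $X'$.
\end{prop}

\begin{proof}
We first find a graded filtration $V=W^0\supset W^1\supset\cdots$ such that $XW^k\subset W^{k+1}$ and $W^k$ has the graded dimension of $(X')^kV$. Put $W'=X'V$. For each $i$ we have $\dim XV_{i-1}\leq\dim W'_i$. So we can choose $W_i\subset V_i$ of dimension $\dim W'_i$, and $m=m_i\geq0$, such that
\[
XV_{i-1}+\ker(X^m|_{V_i})\ \subset\ W_i\ \subset\ XV_{i-1}+\ker(X^{m+1}|_{V_i}).
\]
If $k>m$, then $\dim X^kW_i=\rho_{i-1,k+1}(X)\leq\rho_{i-1,k+1}(X')=\dim (X')^kW'_i$. If $k\leq m$, then
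\[
\dim X^kW_i=\dim W_i-\dim\ker(X^k|_{V_i})\leq\dim W'_i-\dim\ker((X')^k|_{V_i})\leq\dim (X')^kW'_i .
\]
Thus $W^1=\bigoplus_iW_i$ contains $XV$, and $\rho(X|_{W^1})\leq\rho(X'|_{W'})$. Induction on $\dim V$ gives the rest of the filtration.

After conjugating $X'$, we may assume $W^k=(X')^kV$ for all $k$. The degree-one operators $Y$ with $YW^k\subset W^{k+1}$ for all $k$ form a vector space containing $X$. Those with $YW^k=W^{k+1}$ for all $k$ form an open subset containing $X'$, which is therefore dense. They satisfy $\rho(Y)=\rho(X')$, so they lie in the orbit of $X'$.
\end{proof}

\begin{lem}\label{lem:free}
The free points are dense in $(Z_n)_0$, their orbits are open, and $Z_n$ is smooth over $R$ at each of them.
\end{lem}

\begin{proof}
Given $X\in(Z_n)_0$, put $b_i=\dim X^iV_0$, so that $s=b_0\geq\dots\geq b_n=0$. Let $X'$ be a free point having $b_{i-1}-b_i$ strings with head in degree $i$, for $1\leq i\leq n$. For $0\leq i<j<n$, the maps $V_i\to V_j$ and $V_j\to V_i$ induced by $X'$ have ranks $s-(b_i-b_j)$ and $b_i-b_j$. For $X$, the space $X^iV_0\cap\ker X^{j-i}$ has dimension $b_i-b_j$, is killed by $V_i\to V_j$, and contains the image of $V_j\to V_i$. Hence $\rho(X)\leq\rho(X')$, and density follows from Proposition~\ref{prop:closure}.

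Now take a free point, and lift the heads of its strings to homogeneous vectors $\ep_1,\dots,\ep_s$ over $R$. Consider its open neighborhood in $Z_n$ on which the vectors $X^k\ep_j$, $0\leq k<n$, form a basis. All $\kappa$-points of this neighborhood lie in one orbit. Since $X\cdot X^{n-1}\ep_j=\pi\ep_j$, giving $X$ amounts to giving the homogeneous vectors $X^k\ep_j$ for $0<k<n$, subject only to the basis condition. So the neighborhood is isomorphic to an open subscheme of an affine space over $R$.
\end{proof}

\subsection{Singularities}

\begin{thm}\label{thm:Z}
The scheme $Z_n$ is flat over $R$, and $(Z_n)_0$ is reduced and Cohen--Macaulay.
\end{thm}

Write $(Z_n)_0=\operatorname{Spec}S/J$, where $S$ is the polynomial ring over $\kappa$ in the entries of $X_1,\dots,X_n$, and $J$ is generated by the entries of the $n$ cyclic products. A \emph{Frobenius splitting} of a ring of characteristic $p$ is an additive self-map $\varphi$ with $\varphi(1)=1$ and $\varphi(a^pb)=a\varphi(b)$. It is a left inverse of the Frobenius map, so a ring that has one is reduced.

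\begin{nt}
For an $m\times m$ matrix $A$, let $(A)$ be the ideal generated by its entries, $D_k(A)$ its upper left $k\times k$ minor, and $c_k(A)$ the sum of its principal $k\times k$ minors. Put
\[
\delta(A)=D_1(A)\cdots D_{m-1}(A),\qquad c(A)=c_1(A)\cdots c_m(A).
\]
For an ideal $\mathfrak a$, let $\mathfrak a^{[p]}$ be the ideal generated by the $p$-th powers of its elements.
\end{nt}

\begin{prop}\label{prop:split}
If $\kappa$ has characteristic $p>0$, then $S/J$ has a Frobenius splitting.
\end{prop}

\begin{proof}
Put $C=X_1\cdots X_n$ and
\begin{equation}\label{eq:g}
g=c(C)\,\delta(X_1)\cdots\delta(X_n).
\end{equation}
This polynomial is homogeneous of degree $ns^2$ and is invariant under cyclic permutation of the $X_a$. Let $\mathbf x$ be the product of all $ns^2$ variables. Each $h\in S$ is uniquely a sum $\sum_\mu h_\mu^p\,\mu$ over the monomials $\mu$ with all exponents less than $p$. Let $\tau(h)$ be $h_\mu$ for $\mu=\mathbf x^{p-1}$, and put $\varphi(h)=\tau(g^{p-1}h)$. Then $\varphi$ is additive and $\varphi(a^pb)=a\varphi(b)$. It suffices to show that $\varphi(1)=1$ and $\varphi(J)\subset J$.

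\medskip
\emph{Step 1: $\varphi(1)=1$.} Give the $(i,j)$ entry of each $X_a$ the weight $(s+1-i)(s+1-j)$. By the rearrangement inequality, the unique lightest term of a minor of $X_a$ is its antidiagonal term. Among all $k\times k$ minors, this term is strictly lightest for the lower right one. By the Cauchy--Binet formula, the unique lightest term of $c_k(C)$ is then, up to sign, the product of the entries with $i+j=2s+1-k$ in all the $X_a$. That of $D_k(X_a)$ is the product of the entries of $X_a$ with $i+j=k+1$. So the unique lightest term of $g$ is $\pm\mathbf x$, and $\mathbf x^{p-1}$ has coefficient $1$ in $g^{p-1}$. As $g$ is homogeneous, $\varphi(1)=1$.

\medskip
\emph{Step 2: $\varphi(J)\subset J$.} Since $\tau(J^{[p]})\subset J$ and $g$ is cyclically invariant, it is enough to prove
\begin{equation}\label{eq:fedder}
g^{p-1}\cdot(C)\subset(C)^{[p]}.
\end{equation}
Form an $ns\times ns$ matrix $H$ of $s\times s$ blocks. Its $(a,b)$ block is $X_a$ if $a+b=n+1$, is $-I$ if $a+b=n+2$, is zero if $a+b>n+2$, and is a matrix $Y_{ab}$ of new variables if $a+b\leq n$. For example, when $n=3$,
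\[
H=\begin{pmatrix}Y_{11}&Y_{12}&X_1\\ Y_{21}&X_2&-I\\ X_3&-I&0\end{pmatrix}.
\]
Using the blocks $-I$ as pivots, invertible row and column operations over $S[Y]$ turn $H$ into $\operatorname{diag}(\widetilde C,I,\dots,I)$, where $\widetilde C$ specializes to $C$ at $Y=0$. So every minor of $H$ of size $(n-1)s+j$ lies in $(\widetilde C)^j$. It follows that $c(\widetilde C)\delta(H)$ lies in the power of $(\widetilde C)$ with exponent $\binom{s+1}2+\binom s2=s^2$. The ideal $(\widetilde C)$ has $s^2$ generators, so the pigeonhole principle gives
\begin{equation}\label{eq:pigeon}
\bigl(c(\widetilde C)\,\delta(H)\bigr)^{p-1}\cdot(\widetilde C)\ \subset\ (\widetilde C)^{(p-1)s^2+1}\ \subset\ (\widetilde C)^{[p]} .
\end{equation}

We read \eqref{eq:pigeon} in the quotient $S'$ of $S[Y]$ by the $p$-th powers of the new variables. For $1\le k<ns$, let $y_k$ be the product of the new variables on the antidiagonal of the upper left $k\times k$ submatrix of $H$. Then $\mathbf y=y_1\cdots y_{ns-1}$ is the product of all new variables. If the new variables above its antidiagonal are set to zero, this submatrix becomes block anti-triangular, and $D_k(H)$ becomes
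\[
\pm y_k\quad\text{if }k\leq(n-1)s,\qquad\quad \pm y_k\prod_{a}D_j(X_a)\quad\text{if }k=(n-1)s+j,\ \ 0<j<s.
\]
In $S'$, the variables just set to zero are killed by $(y_1\cdots y_{k-1})^{p-1}$. Multiplying the factors $D_k(H)^{p-1}$ in order of increasing $k$, we get
\[
\delta(H)^{p-1}=\mathbf y^{p-1}\prod_a\delta(X_a)^{p-1}\quad\text{in }S'.
\]
Moreover $\mathbf y^{p-1}$ kills all new variables, and $(\widetilde C)^{[p]}S'=(C)^{[p]}S'$. So \eqref{eq:pigeon} becomes
\[
\mathbf y^{p-1}g^{p-1}\cdot(C)\subset(C)^{[p]}S'.
\]
Taking the coefficient of $\mathbf y^{p-1}$ gives \eqref{eq:fedder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $(B,\fm)$ be the local ring of $Z_n$ at a closed point of the special fiber, and put $A=B/\pi B$.

First, if $A$ is reduced then $B$ is flat over $R$. Indeed, by Lemma~\ref{lem:free} the $\pi$-power torsion ideal $\mathfrak t\subset B$ vanishes at the generic points of $\operatorname{Spec}A$, so it maps to zero in $A$. Hence $\mathfrak t=\pi\mathfrak t$, and $\mathfrak t=0$ by Nakayama's lemma. It remains to show that $S/J$ is reduced and Cohen--Macaulay.

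Suppose that $\kappa$ has characteristic $p$. Then $S/J$ is reduced by Proposition~\ref{prop:split}. Since $S/J$ depends only on $\kappa$, we may take $R=\kappa[\pi]_{(\pi)}$. Now $Z_n$ is flat with generic fiber $\GL_{s,K}^{\,n-1}$, so $B$ is a domain and $B[1/\pi]$ is regular. Assume that $i=\depth B$ is less than $\dim B$; note that $i\geq1$. Write $B$ as a quotient of a regular local ring $T$. By local duality \cite[\S3.5]{BH}, $H^i_\fm(B)$ is the Matlis dual of $\Ext_T^{\dim T-i}(B,T)$. This finite module vanishes after inverting $\pi$, because $B[1/\pi]$ is regular of codimension less than $\dim T-i$. So a power of $\pi$ kills $H^i_\fm(B)$.

The sequence $0\to B\xrightarrow{\pi}B\to A\to0$ gives an injection $\partial\colon H^{i-1}_\fm(A)\to H^i_\fm(B)$. Let $\Fr$ be the Frobenius map. The maps $\pi^{p^e-1}\Fr^e$, $\Fr^e$, $\Fr^e$ on the three terms commute with the sequence, so
\[
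\partial\circ\Fr^e=\pi^{p^e-1}\Fr^e\circ\,\partial=0\qquad\text{for }e\gg0 .
\]
But $\Fr$ is injective on $H^{i-1}_\fm(A)$, because the splitting of $S/J$ localizes to $A$. Thus $H^{i-1}_\fm(A)=0$, which contradicts $\depth A=i-1$. So $B$ is Cohen--Macaulay, and therefore so is $A$.

Finally, $S/J$ comes by base change from a $\ZZ$-algebra of finite type with the same equations. The points of $\operatorname{Spec}\ZZ$ whose geometric fiber is reduced and Cohen--Macaulay form a constructible set \cite[\S\S9.7, 9.9]{EGA}. This set contains all closed points, hence also the generic point. This settles characteristic zero.
\end{proof}

\section{Locally weakly independent configurations}\label{sec:lwi}

\begin{defn}[{\cite[\S4]{HZ2}}]\label{defn:lwi}
A convex configuration $\Gamma$ is \emph{locally weakly independent} if each $v\in\Gamma$ admits a set $I_v\subset\Gamma\setminus\{v\}$ with two properties: every $f_{u,v}$ with $u\ne v$ factors through a member of $I_v$, and the subspaces $\im f_{w,v}=\ker f_{v,w}$, $w\in I_v$, are linearly independent.
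\end{defn}

We assume this from now on. The source of an arrow ending at $v$ must belong to $I_v$. So we have the following property, which is all we shall use:
\begin{equation}\label{eq:lwi}
\text{the images in $M_\Gamma$ of the arrows ending at a given vertex are linearly independent.}
\end{equation}
A simplex is locally weakly independent, with $I_v$ consisting of the predecessor of $v$.

\subsection{First properties}

A simplex $\Delta\subset\Gamma$ is maximal exactly when its chain is saturated in $\cL$. It then defines a cycle $\vec\Delta$ in $Q(\Gamma)$. A \emph{turn} is a path going once around such a cycle, that is, a saturated chain from some $\La$ to $\pi^{-1}\La$. From now on, $\Delta$ denotes a maximal simplex.

\begin{prop}\label{prop:paths}
\begin{enumerate}
\item For $u,v\in\Gamma$, there is exactly one minimal path $\ell_{u,v}$ from $u$ to $v$.
\item Each arrow lies on exactly one cycle $\vec\Delta$.
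\item Each non-minimal path has a turn as a subpath.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $u=v$, only the trivial path is minimal. Otherwise the last arrow $w\to v$ of a minimal path satisfies $0\ne\im f_{u,v}\subset\im f_{w,v}$, which determines it by \eqref{eq:lwi}. Remove this arrow and repeat.

(2) By \eqref{eq:cover}, an arrow $\La\subsetneq\La'$ satisfies $\La'\subset\pi^{-1}\La$. Completing it to a turn means choosing a saturated chain from $\La'$ to $\pi^{-1}\La$. Such a chain is a minimal path, so it is unique.

(3) Let $\La_0\subsetneq\La_1\subsetneq\cdots$ be the path, and take the least $m$ with $\La_0\subset\pi\La_m$. Then $\La_0\subset\pi\La_m\subset\La_{m-1}$ by \eqref{eq:cover}. By (1) there is only one saturated chain from $\La_0$ to $\La_{m-1}$, so it passes through $\pi\La_m$. The part of the path from $\pi\La_m$ to $\La_m$ is a turn.
\end{proof}

A \emph{$\Gamma$-module} is a representation of $Q(\Gamma)$ in $R$-modules on which every turn acts as $\pi$. Examples are $L_\Gamma=(L_v)_v$ and $M_\Gamma=L_\Gamma\otimes\kappa$. For $v\in\Gamma$, let $P_v$ be the $\Gamma$-module with $\pi^{n_{v,u}}R\subset K$ at the vertex $u$, where an arrow $u\to w$ acts as multiplication by $\pi^{n_{u,w}}$.

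\begin{cor}\label{cor:hom}
For every $\Gamma$-module $E$, evaluation at $1\in(P_v)_v$ is a bijection $\Hom(P_v,E)\to E_v$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:paths}, any path $\ell$ from $v$ to $u$ reduces to $\ell_{v,u}$ by deleting some number $k$ of turns. Then $\ell$ acts as $\pi^k\ell_{v,u}$ on every $\Gamma$-module. Since $(P_v)_u$ is free on $\ell_{v,u}\cdot1$, the rule $\ell_{v,u}\cdot1\mapsto\ell_{v,u}\cdot\ep$ defines the unique morphism sending $1$ to a given $\ep\in E_v$.
\end{proof}

The \emph{projective representations} are thus the direct sums of copies of the $P_v\otimes\kappa$.

\subsection{Decomposition}

\begin{thm}\label{thm:decomposition}
Let $U$ be any sub-representation of $M_\Gamma$.
\begin{enumerate}
\item $U$ is a direct sum of indecomposable representations of dimension at most $(1,\dots,1)$, each generated by one vector.
\item The rank vectors of the restrictions $U|_\Delta$ determine $U$ up to isomorphism.
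\item $U$ is projective if and only if every $U|_\Delta$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a basis of strings for each $U|_\Delta$. For an arrow $w\to v$, lying on $\vec\Delta$, put
\[
N_{w,v}=U_v\cap\ker f_{v,w}=U_v\cap\im f_{w,v}.
\]
This space is spanned by the string vectors of $U|_\Delta$ at $v$ other than the heads of full strings. So the heads of short strings at $v$ give a basis of $N_{w,v}/f_{w,v}(U_w)$. By \eqref{eq:lwi}, these heads, taken for all $\Delta\ni v$ together, are independent in $U_v/\sum_{w\to v}f_{w,v}(U_w)$. Add $\dim U_v-\sum_{w\to v}\dim N_{w,v}$ further vectors of $U_v$ to obtain a basis of this quotient. We call these heads and further vectors the \emph{generators} at $v$.

Let $\ep$ be a generator and $\ell$ a path starting at its vertex. Call the pair $(\ell,\ep)$ \emph{allowed} if $\ell$ is minimal and, in case $\ep$ is the head of a short string of length $m$ on $\Delta$, the path $\ell$ does not begin with $m$ arrows of $\vec\Delta$. If the pair is not allowed, then $\ell\ep=0$. The generators span $U$ modulo the images of the arrows, and long paths act as zero. Hence the vectors $\ell\ep$ of the allowed pairs span $U$. We claim that they form a basis.

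We first make an observation about an arrow $\alpha\colon w\to v$, lying on $\vec\Delta$.
\begin{itemize}
\item[$(*)$] The space $U_w\cap\ker f_{w,v}$ is spanned by vectors $\ell\ep$ such that $(\ell,\ep)$ is allowed and $(\alpha\ell,\ep)$ is not.
\end{itemize}
Indeed, this space is spanned by the last vectors of the strings of $U|_\Delta$ that end at $w$. For a short string, the last vector has the required form. For a full string, it lies in $\ell_{v,w}U_v$. It is therefore a combination of vectors $\ell\ep$ of allowed pairs in which $\ell$ ends with $\ell_{v,w}$, and then $\alpha\ell$ contains a turn.

Now suppose the claim fails. Among all linear relations between allowed pairs, at all vertices, choose one involving a pair $(\ell,\ep)$ with $\ell$ as short as possible. By the choice of generators, no trivial path occurs in the relation. Write $\ell=\alpha\ell'$ with $\alpha\colon w\to v$ an arrow. By \eqref{eq:lwi}, the terms whose path ends with $\alpha$ sum to zero by themselves. Removing $\alpha$ from them gives an element of $U_w\cap\ker f_{w,v}$, written in terms of allowed pairs that remain allowed after applying $\alpha$. By $(*)$, it can also be written in terms of allowed pairs that do not. The difference of the two expressions is a relation involving $(\ell',\ep)$. This contradicts the choice of $\ell$ and proves the claim.

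So $U$ is the direct sum of the sub-representations generated by the individual generators. Each has dimension at most $(1,\dots,1)$ by Proposition~\ref{prop:paths}(1). Each is indecomposable, because an endomorphism multiplies the generator by a scalar. This proves (1).

The isomorphism type of a summand depends only on the vertex of its generator and, for a head, on $\Delta$ and $m$. The number of generators of each kind is determined by the ranks of the $U|_\Delta$, which gives (2). If there are no short strings, every summand is some $P_v\otimes\kappa$. Conversely, a turn acts as $\pi$ on the rank-one module $P_v$, so exactly one arrow of $\vec\Delta$ vanishes on $P_v\otimes\kappa$, and $(P_v\otimes\kappa)|_\Delta$ is a full string. This proves (3).
\end{proof}

\begin{cor}\label{cor:ambient}
We have $L_\Gamma\cong P_{v_1}\oplus\dots\oplus P_{v_d}$ for some $v_j\in\Gamma$. In particular, $\Gamma$ lies in an apartment.
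\end{cor}

\begin{proof}
By \eqref{eq:exact}, no $M_\Gamma|_\Delta$ has a short string, so $M_\Gamma\cong\bigoplus_{j=1}^dP_{v_j}\otimes\kappa$. Lift the generators to vectors $e_j\in L_{v_j}$. The resulting morphism $\bigoplus_jP_{v_j}\to L_\Gamma$ is an isomorphism by Nakayama's lemma. Thus $L_u=\bigoplus_j\pi^{n_{v_j,u}}Re_j$ for all $u$.
\end{proof}

\subsection{The stratification of the special fiber}

Let $a\colon\widetilde{LG}\to LG_r(\Gamma)$ be the $\prod_{v}\GL_s$-torsor of bases of the quotient bundles $(L_v\otimes\mathcal O)/E_v$. Put $Z=\prod_\Delta Z_{|\Delta|}$, the product being taken over $R$.

\begin{prop}\label{prop:product}
The scheme $\widetilde{LG}$ is an open subscheme of $\mathbb A^{ds}\times Z$. The projection $b\colon\widetilde{LG}\to Z$ records the matrices by which the arrows act on the quotient bundles.
\end{prop}

\begin{proof}
Let $A$ be an $R$-algebra. An $A$-point of $\widetilde{LG}$ is a family of surjections $L_v\otimes A\to A^s$ whose kernels are respected by the arrows. Equivalently, it is an $A$-linear $\Gamma$-module structure on $(A^s)_v$ together with a surjective morphism $L_\Gamma\otimes A\to(A^s)_v$. By Proposition~\ref{prop:paths}(2), such a structure is exactly an $A$-point of $Z$. By Corollaries~\ref{cor:hom} and~\ref{cor:ambient}, a morphism is an arbitrary $d$-tuple of vectors in $A^s$. Surjectivity is an open condition.
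\end{proof}

In particular, $a$ and $b$ are open maps and $a$ is surjective.

\begin{thm}\label{thm:stratification}
The quiver, rank-vector and Bruhat stratifications of $LG_r(\Gamma)_0$ coincide, and the strata are irreducible. The topological, rank-vector and generalized Bruhat orders coincide.
\end{thm}

\begin{proof}
Let $\Psi(U)=(\Phi(U|_\Delta))_\Delta$. The isomorphism class of $U$ determines $\Phi(U)$, which determines $\Psi(U)$. In turn, $\Psi(U)$ determines the isomorphism class by Theorem~\ref{thm:decomposition}(2). By Lemma~\ref{lem:cells}, the Bruhat strata are the non-empty fibers of $\Psi$. So the three stratifications agree.

Let $O_U\subset Z_0$ be the product over $\Delta$ of the orbits of the representations $(M_\Gamma/U)|_\Delta$. For $u\ne v$ in $\Delta$, equation \eqref{eq:exact} shows that the rank of $f_{v,u}$ on $M_\Gamma/U$ is
\begin{equation}\label{eq:rank}
\rk f_{v,u}-\dim(U_u\cap\ker f_{u,v})=\rk f_{v,u}-r+\Phi_{u,v}(U).
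\end{equation}
So $O_U$ and $\Psi(U)$ determine each other. Taking preimages under an open continuous map commutes with closure, and therefore
\begin{equation}\label{eq:preimage}
a^{-1}(\cS_U)=b^{-1}(O_U),\qquad a^{-1}(\overline{\cS_U})=b^{-1}(\overline{O_U}).
\end{equation}
The first set is open in $\mathbb A^{ds}\times O_U$, so $\cS_U$ is irreducible.

If $\Psi(U)\leq\Psi(U')$, then $O_U\subset\overline{O_{U'}}$ by \eqref{eq:rank} and Proposition~\ref{prop:closure}. With \eqref{eq:preimage} and the semicontinuity of rank, we obtain
\[
\Psi(U)\leq\Psi(U')\ \Longrightarrow\ \cS_U\subset\overline{\cS_{U'}}\ \Longrightarrow\ \Phi(U)\leq\Phi(U')\ \Longrightarrow\ \Psi(U)\leq\Psi(U').
\]
So these conditions are equivalent. Applied to the configuration $\Delta$ itself, this shows that the Bruhat order on the cells of $LG_r(\Delta)_0$ is the rank-vector order. Hence the generalized Bruhat order is also the relation $\Psi(U)\leq\Psi(U')$.
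\end{proof}

\begin{prop}\label{prop:components}
The map $U\mapsto\overline{\cS_U}$ is a bijection from the isomorphism classes of projective points of $LG_r(\Gamma)_0$ to its irreducible components.
\end{prop}

\begin{proof}
The ring $\kappa[X]/(X^n)$ is self-injective and $M_\Gamma|_\Delta$ is free. So $U|_\Delta$ is free if and only if $(M_\Gamma/U)|_\Delta$ is. By Theorem~\ref{thm:decomposition}(3), $U$ is therefore projective exactly when $O_U$ is a product of free orbits. By Lemma~\ref{lem:free}, these products are open and their union is dense in $Z_0$. By \eqref{eq:preimage}, the projective strata are open and their union is dense in $LG_r(\Gamma)_0$. They are also irreducible, disjoint and finite in number, which proves the statement.
\end{proof}

\subsection{Global geometry}

\begin{thm}\label{thm:global}
The scheme $LG_r(\Gamma)$ is integral, Cohen--Macaulay and flat over $R$. Its fibers are reduced and Cohen--Macaulay.
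\end{thm}

\begin{proof}
By Theorem~\ref{thm:Z}, the product $Z$ is flat over $R$. Since $\kappa$ is algebraically closed, the same theorem shows that $Z_0$ is reduced and Cohen--Macaulay. These properties pass to the open subscheme $\widetilde{LG}$ of $\mathbb A^{ds}\times Z$, and they descend to $LG_r(\Gamma)$ along the smooth surjection $a$. The generic fiber is a Grassmannian. Finally, a flat $R$-scheme of finite type is integral if its generic fiber is, and is Cohen--Macaulay if both of its fibers are.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
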